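\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Stabilizing Capacitated Matching Games, One Player at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph with edge weights and vertex capacities is \emph{stable} when no fractional
capacity-matching is heavier than the best integral one. This is exactly the condition
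under which the network bargaining game on the graph has a stable outcome.

Gerstbrein, Sanit\`a and Verberk proved that a smallest set of vertices whose removal
makes a graph stable, while keeping a given maximum-weight matching \(M\) intact, can be
found in polynomial time. We give a short proof from first principles. If the task is
feasible, then a vertex exposed by \(M\) has to be removed if and only if adding it, on
its own, to the vertices covered by \(M\) creates an unstable graph. The reason is a
single exchange along a path.

We also shorten the proof of their companion theorem, that without \(M\) the problem is
NP-hard to approximate within \(n^{1-\varepsilon}\). The only gadget needed is a triangle.
\end{abstract}

\section{Introduction}

\emph{Cooperative matching games}, which go back to Shapley and Shubik~\cite{SS71}, and
the \emph{network bargaining games} of Kleinberg and Tardos~\cite{KT08} are both played
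on a graph \(G=(V,E)\) with weights \(w\in\R^E_{\geq0}\). The vertices are players, and an
edge \(e\) is a possible deal worth \(w_e\). In both games one looks for a way to share
the value of the deals from which nobody wants to deviate.

In the \emph{capacitated} bargaining games of Bateni et al.~\cite{BHIM10}, player \(v\)
may take part in up to \(c_v\in\Z_{\geq0}\) deals. The deals made then form a
\emph{\(c\)-matching}, a set of edges of which at most \(c_v\) are incident with each
vertex \(v\). Let \(\nu^c(G)\) be the largest weight of a \(c\)-matching, and let
\begin{equation}\label{eq:lp}
  \nu^c_f(G):=\max\Bigl\{w^\top x \;:\; \sum_{u:uv\in E}x_{uv}\leq c_v\ \ \forall v\in V,
  \ \ 0\leq x\leq 1\Bigr\}.
\end{equation}
The graph is called \emph{stable} if \(\nu^c(G)=\nu^c_f(G)\). Stable graphs are precisely
those whose bargaining game has a stable outcome~\cite{KT08,BHIM10}. With unit capacities,
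they are also those whose cooperative game has a nonempty core~\cite{DIN99}.

An unstable game can be repaired by blocking players, that is, by deleting vertices. The
\emph{vertex-stabilizer problem} asks for the fewest such deletions. In the
\emph{\(M\)-vertex-stabilizer problem}, a given maximum-weight \(c\)-matching \(M\) must
moreover survive. For unit capacities and unit weights, the first problem was solved in
polynomial time by Ahmadian et al.~\cite{AHS18} and by Ito et al.~\cite{IKKKO17}, and the
second in~\cite{AHS18}. Koh and Sanit\`a~\cite{KS20} extended both results to arbitrary
weights. Gerstbrein, Sanit\`a and Verberk~\cite{GSV} then showed that capacities separate
the two problems: the \(M\)-vertex-stabilizer problem stays polynomial, whereas the
vertex-stabilizer problem becomes hard to approximate.

The proof of the positive result in~\cite{GSV} has several layers.\footnote{Descriptions
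of~\cite{GSV} and theorem numbers refer to its arXiv version of November 2022.} The
instance is converted to one with unit capacities by a construction of Farczadi et
al.~\cite{FGK13}. Augmenting walks are computed there, and decomposed into paths, cycles,
flowers and bi-cycles, using algorithms from~\cite{KS20}. Since the conversion can destroy
the optimality of \(M\), some of the paths must then be analyzed through \emph{ties} and
repaired by a \emph{traceback} operation. We are not aware of another proof in the
literature.

\paragraph{Our Results.}
We show that these layers can all be dropped. In Section~\ref{sec:M} we solve the
\(M\)-vertex-stabilizer problem (\cite[Theorem~4]{GSV}) for arbitrary weights and
capacities by testing each exposed vertex separately, with one evaluation
of~\eqref{eq:lp}. Correctness rests on one lemma, proved directly in \(G\): an improving
direction of minimal support cannot involve two exposed vertices. The only outside fact
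used is that linear programs can be solved in polynomial time. The same lemma gives the
2-approximation for matchings that are not maximum-weight (\cite[Theorem~5]{GSV}).

In Section~\ref{sec:hard} we reprove the hardness of the vertex-stabilizer problem
(\cite[Theorem~6]{GSV}), with one gadget and without invoking an earlier
inapproximability theorem. The remaining result of~\cite{GSV}, a four-vertex unstable
graph with a nonempty core, needs no simplification and is not revisited.

The theorems themselves are due to~\cite{GSV}, and so is the plan of deleting only
vertices whose deletion is forced. Passing to a vector of minimal support is a classical
device~\cite{R69}. The closest use of it that we know is by Sanit\`a and
Verberk~\cite{SV25}, who treat stabilization by capacity reduction and by edge removal
through the \emph{circuits} of the fractional \(c\)-matching polytope, relying on the
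classification of circuits by De Loera, Kafer and Sanit\`a~\cite{DKS22}. Our lemma is in
that spirit, but does not need the classification. Our reduction keeps three ingredients
from the one in~\cite{GSV}: triangles as the source of instability, shared vertices whose
capacity equals their degree, and repetition of gadgets.

\section{Preliminaries and Notation}\label{sec:prelim}

\paragraph{Problem definition.}
For \(S\subseteq V\), let \(G\setminus S\) be the graph left after deleting \(S\), with the
inherited weights and capacities. If it is stable, \(S\) is a \textbf{vertex-stabilizer}.
The set \(S\) \emph{preserves} a \(c\)-matching \(M\) if it contains no endpoint of an edge
of \(M\).

\smallskip\noindent
\textbf{Vertex-stabilizer problem:} on input \((G,w,c)\), output a smallest
vertex-stabilizer.

\smallskip\noindent
\textbf{\(M\)-vertex-stabilizer problem:} on input \((G,w,c)\) and a maximum-weight
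\(c\)-matching \(M\), output a smallest vertex-stabilizer that preserves \(M\), or report
that there is none.

\paragraph{Notation.}
We write \(n=|V|\), \(\delta(v)\) for the set of edges at \(v\), and \(\triangle\) for
symmetric difference. For \(F\subseteq E\) and \(x\in\R^E\), let \(\chi^F\) be the
indicator vector of \(F\), let \(x(F)=\sum_{e\in F}x_e\), and let
\(\supp(x)=\{e:x_e\neq0\}\). The vector \(x\) \emph{touches} \(v\) if \(\supp(x)\) meets
\(\delta(v)\). Feasible solutions of~\eqref{eq:lp} are \emph{fractional \(c\)-matchings}.
Paths do not repeat vertices.

Fix a \(c\)-matching \(M\), not necessarily of maximum weight. A vertex \(v\) is
\emph{saturated} if \(|M\cap\delta(v)|=c_v\), and \emph{exposed} if
\(M\cap\delta(v)=\emptyset\). Throughout, \(X\) is the set of exposed vertices, so the
sets that preserve \(M\) are the subsets of \(X\). For \(S\subseteq X\) we have
\[
  w(M)\;\leq\;\nu^c(G\setminus S)\;\leq\;\nu^c_f(G\setminus S),
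\]
and we call \(S\) \emph{sufficient} if \(\nu^c_f(G\setminus S)=w(M)\). Equivalently,
\(G\setminus S\) is stable and \(M\) has maximum weight in it. In particular, if \(M\) has
maximum weight in \(G\), the sufficient sets are exactly the vertex-stabilizers that
preserve \(M\). Deleting vertices cannot increase \(\nu^c_f\), so if
\(S\subseteq S'\subseteq X\) and \(S\) is sufficient, then so is \(S'\).

Testing whether a set is sufficient amounts to solving~\eqref{eq:lp} once. This takes
polynomial time, and even strongly polynomial time since the constraint matrix has
entries in \(\{0,\pm1\}\)~\cite{T86}.

\paragraph{Augmenting vectors.}
We name the directions in which \(\chi^M\) can be improved in~\eqref{eq:lp}.

\begin{definition}
A vector \(d\in\R^E\) is \emph{\(M\)-augmenting} if
\begin{enumerate}[(a),nosep]
  \item \(d_e\leq0\) for all \(e\in M\), and \(d_e\geq0\) for all \(e\notin M\);
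  \item \(d(\delta(v))\leq0\) for every saturated vertex \(v\);
  \item \(w^\top d>0\).
\end{enumerate}
It is \emph{minimal} if the support of no \(M\)-augmenting vector is a proper subset of
\(\supp(d)\).
\end{definition}

\begin{lemma}\label{lem:direction}
A set \(S\subseteq X\) is not sufficient if and only if some minimal \(M\)-augmenting
vector touches no vertex of \(S\).
\end{lemma}
\begin{proof}
(\(\Rightarrow\)) Take a fractional \(c\)-matching \(x\) of \(G\setminus S\) with
\(w^\top x>w(M)\), and extend it by zeros. Then \(x-\chi^M\) is \(M\)-augmenting and
touches no vertex of \(S\). Its support contains that of a minimal \(M\)-augmenting
vector.

(\(\Leftarrow\)) If \(d\) is such a vector, then for small \(\varepsilon>0\), (a) and (b)
make \(\chi^M+\varepsilon d\) a fractional \(c\)-matching of \(G\setminus S\). By (c), its
weight exceeds \(w(M)\).
\end{proof}

\section{\texorpdfstring{\(M\)}{M}-vertex-stabilizer}\label{sec:M}

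This section contains the proof of the main result.

\begin{theorem}[\cite{GSV}]\label{thm:main}
For arbitrary edge weights and vertex capacities, there is a polynomial-time algorithm
for the \(M\)-vertex-stabilizer problem.
\end{theorem}

\paragraph{Overview of the strategy.}
Define
\begin{equation}\label{eq:B}
  B:=\{s\in X \;:\; X\setminus\{s\}\text{ is not sufficient}\}.
\end{equation}
These are the exposed vertices that cause instability even after all other exposed
vertices are gone, so every solution contains them. What has to be shown is that exposed
vertices which are harmless one at a time are also harmless together. We will see that
if two of them were needed for an improvement, then a path between them would give an
\emph{integral} improvement of \(M\).

\paragraph{The exchange argument.}
The following lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Let \(M\) be a \(c\)-matching, and let \(d\) be a minimal \(M\)-augmenting vector that
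touches two distinct exposed vertices \(s\) and \(t\). Then \(M\) does not have maximum
weight. Moreover, \(d\) touches no third exposed vertex.
\end{lemma}
\begin{proof}
The restrictions of \(d\) to the connected components of its support satisfy (a) and (b),
and they sum to \(d\), so one of them satisfies (c). By minimality the support is
therefore connected, and it contains a path \(P\) from \(s\) to \(t\). Let \(p\in\R^E\)
take the values \(+1,-1,+1,\dots\) along \(P\), starting at \(s\), and be zero elsewhere.

As \(s\) and \(t\) are exposed and touched by \(d\), condition (a) gives
\(d(\delta(s))>0\) and \(d(\delta(t))>0\). By (b), neither vertex is saturated. Every
other vertex \(v\) has \(p(\delta(v))=0\). Hence adding a multiple of \(p\) to \(d\) never
violates (b).

Put \(q=p\) if \(w^\top p>0\), and \(q=-p\) otherwise, so that \(w^\top q\geq0\). Suppose
that \(q_ed_e<0\) for some edge \(e\), and let \(\lambda\) be the least value of \(|d_e|\)
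over all such edges. In passing from \(d\) to \(d+\lambda q\), no entry switches to the
opposite sign, zero entries stay zero, some nonzero entry becomes zero, and the weight
does not decrease. So \(d+\lambda q\) is \(M\)-augmenting with a smaller support, a
contradiction.

Thus \(q\) and \(d\) have the same sign on every edge of \(P\). On the first edge \(d\) is
positive, so \(q=p\), which means that \(w^\top p>0\). By (a), \(p\) equals \(-1\) on
\(P\cap M\) and \(+1\) on \(P\setminus M\), that is, \(\chi^M+p=\chi^{M\triangle P}\).
Passing from \(M\) to \(M\triangle P\) changes only the degrees of the unsaturated
vertices \(s\) and \(t\), each by one. Hence \(M\triangle P\) is a \(c\)-matching, and its
weight is \(w(M)+w^\top p>w(M)\).

For the last statement, note that \(p\) is itself \(M\)-augmenting, so \(\supp(d)=P\) by
minimality. Each inner vertex of \(P\) lies on an edge with \(p_e=-1\), and such an edge
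is in \(M\).
\end{proof}

\begin{algorithm}[ht]
\caption{solving the \(M\)-vertex-stabilizer problem}\label{alg:main}
\DontPrintSemicolon
\(X\leftarrow\) the set of vertices exposed by \(M\)\;
\lIf{\(\nu^c_f(G\setminus X)>w(M)\)}{\Return infeasible}
\Return \(B=\bigl\{s\in X:\nu^c_f\bigl(G\setminus(X\setminus\{s\})\bigr)>w(M)\bigr\}\)\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:main} solves at most \(n+1\) linear programs of the
form~\eqref{eq:lp}. If \(X\) is not sufficient, then none of its subsets is, and the
answer ``infeasible'' is correct. So assume that \(X\) is sufficient.

Every sufficient set \(S\) contains \(B\). Indeed, if \(s\in X\setminus S\), then
\(X\setminus\{s\}\) contains \(S\) and is therefore sufficient, so \(s\notin B\).

Suppose that \(B\) is not sufficient. Lemma~\ref{lem:direction} gives a minimal
\(M\)-augmenting vector \(d\) that touches no vertex of \(B\). Since \(X\) is sufficient,
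\(d\) touches some \(s\in X\). Since \(M\) has maximum weight, Lemma~\ref{lem:key} shows
that \(d\) touches no vertex of \(X\setminus\{s\}\). By Lemma~\ref{lem:direction} this set
is not sufficient, so \(s\in B\), a contradiction. Hence \(B\) is the unique smallest
sufficient set.
\end{proof}

When \(M\) is an arbitrary \(c\)-matching, finding a smallest sufficient set is at least
as hard as vertex cover, already for unit capacities~\cite{KS20}. The last statement of
Lemma~\ref{lem:key} gives a reduction in the other direction, and with it the known
approximation guarantee.

\begin{theorem}[\cite{GSV}]\label{thm:approx}
Let \(M\) be any \(c\)-matching in \((G,w,c)\). The problem of finding a smallest
\(S\subseteq V\) such that \(G\setminus S\) is stable and has \(M\) as a maximum-weight
\(c\)-matching has a polynomial-time 2-approximation algorithm.
\end{theorem}
\begin{proof}
The feasible solutions are the sufficient sets. As before, there are none unless \(X\) is
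sufficient, so assume that it is. Let \(H\) be the graph on \(X\setminus B\) in which
distinct \(s\) and \(t\) are adjacent when \(X\setminus\{s,t\}\) is not sufficient. We can
compute \(B\) and \(H\) with \(O(n^2)\) linear programs.

A sufficient set contains \(B\) and meets every edge of \(H\), because its supersets in
\(X\) are sufficient. Conversely, suppose that \(B\subseteq S\subseteq X\) and \(S\) is not
sufficient. Take \(d\) from Lemma~\ref{lem:direction}, and let \(T\subseteq X\setminus S\)
consist of the exposed vertices that \(d\) touches. Then \(X\setminus T\) is not
sufficient. This excludes \(T=\emptyset\), and also \(|T|=1\) because
\(T\cap B=\emptyset\). By Lemma~\ref{lem:key} we get \(|T|=2\), so \(T\) is an edge of
\(H\) that \(S\) misses.

The sufficient sets are thus the unions of \(B\) with a vertex cover of \(H\). Return
\(B\) together with the endpoints of a maximal matching \(N\) of \(H\). This set is
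sufficient and has size \(|B|+2|N|\), while the optimum is at least \(|B|+|N|\).
\end{proof}

\section{Vertex-Stabilizer}\label{sec:hard}

We now turn to the problem in which any vertex may be deleted.

\begin{theorem}[\cite{GSV}]\label{thm:hard}
The decision version of the vertex-stabilizer problem is NP-complete, already for
capacitated graphs with unit weights. Unless \(\mathrm{P}=\mathrm{NP}\), for no
\(\varepsilon>0\) can the problem be approximated on such graphs within
\(n^{1-\varepsilon}\) in polynomial time.
\end{theorem}

The proof in~\cite{GSV} transfers Halld\'orsson's bound for minimum independent dominating
sets~\cite{H93}, using two kinds of gadgets. That reduction turns a graph with \(n_0\)
vertices and \(m_0\) edges into one with \(5n_0(m_0+1)\) vertices, and the factor it
carries over is \(n_0^{1-\varepsilon}\). We create the gap directly, and measure it in the
number \(n\) of vertices of the graph to be stabilized. The starting point is the
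following NP-complete problem~\cite[problem SP4]{GJ79}.

\smallskip\noindent
\textbf{Set splitting problem:} given a finite set \(U\) and a nonempty family \(\cA\) of
nonempty subsets of \(U\), decide whether some \(S\subseteq U\) \emph{splits} \(\cA\),
meaning that \(|A\setminus S|\notin\{0,|A|\}\) for all \(A\in\cA\).

\smallskip
The point is that a triangle can forbid any one prescribed number of neighbours.

\begin{lemma}\label{lem:triangle}
Let \(j,\ell\geq0\) be integers. Take a triangle \(abh\) with \(c_a=c_b=1\) and
\(c_h=j+1\), and attach to \(h\) exactly \(\ell\) leaves of positive capacity. With unit
weights, this graph is stable if and only if \(\ell\neq j\).
\end{lemma}
\begin{proof}
Every edge is pendant or meets \(\{a,b\}\), so \(\nu^c_f\leq\ell+2\). If \(\ell<j\), the
\(c\)-matching \(\delta(h)\) attains this bound. Every edge other than \(ab\) meets \(h\),
so \(\nu^c_f\leq j+2\). If \(\ell>j\), this bound is attained by \(ab\) together with
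\(j+1\) pendant edges.

Let \(\ell=j\). The degrees in a \(c\)-matching sum to at most \(j+(j+1)+2\), so
\(\nu^c\leq j+1\). Putting \(1\) on the pendant edges and \(\frac12\) on the triangle shows
that \(\nu^c_f\geq j+\frac32\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The problem is in NP because both \(\nu^c_f\) and \(\nu^c\) can be computed in polynomial
time; for the latter, see~\cite[Chapter~33]{S03}.

Let \((U,\cA)\) be a set splitting instance, and let \(k\) be a positive integer. We build
a unit-weight graph \(G\), starting from the vertex set \(U\). For each \(A\in\cA\) and each
\(j\in\{0,|A|\}\), add \(k\) new triangles \(abh\) with \(c_a=c_b=1\) and \(c_h=j+1\), and
join the vertex \(h\) of each of them to all of \(A\). Such a triangle, with its edges to
\(A\), is an \emph{\((A,j)\)-gadget}. Finally, let the capacity of each \(u\in U\) be its
degree. The graph has \(n=|U|+6k|\cA|\) vertices.

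\begin{claim}
If \(\cA\) can be split, then \(G\) has a vertex-stabilizer of size at most \(|U|\).
Otherwise, every vertex-stabilizer of \(G\) has size at least \(k\).
\end{claim}
\begin{proof}
Let \(S\) be any set of vertices of \(G\). The gadgets partition the edges and share only
vertices of \(U\), whose capacity constraints are implied by \(x\leq1\). So both
\(\nu^c(G\setminus S)\) and \(\nu^c_f(G\setminus S)\) are sums of the corresponding values
over what remains of the gadgets. Consequently, \(G\setminus S\) is stable if and only if
the remainder of every gadget is stable. By Lemma~\ref{lem:triangle}, an \((A,j)\)-gadget
whose triangle avoids \(S\) has a stable remainder if and only if
\(|A\setminus S|\neq j\).

It follows that a set \(S\subseteq U\) that splits \(\cA\) is a vertex-stabilizer. Now
suppose that \(\cA\) cannot be split, and let \(S\) be any set of fewer than \(k\)
vertices. As \(S\cap U\) does not split \(\cA\), we have \(|A\setminus S|=j\) for some
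\(A\in\cA\) and \(j\in\{0,|A|\}\). One of the \(k\) \((A,j)\)-gadgets has a triangle that
avoids \(S\), so \(G\setminus S\) is not stable.
\end{proof}

Taking \(k=|U|+1\) proves NP-hardness. For the second statement we may assume
\(0<\varepsilon<1\). Fix an integer \(r>2/\varepsilon\), put \(m=|U|+6|\cA|\), and take
\(k=m^r\). Then \(G\) has polynomial size, \(n\leq mk\), and \(k^\varepsilon>m^2\). Hence
\[
  n^{1-\varepsilon}\,|U|\;\leq\;m^2k^{1-\varepsilon}\;<\;k .
\]
By the claim, an \(n^{1-\varepsilon}\)-approximation algorithm returns fewer than \(k\)
vertices exactly when \(\cA\) can be split. It would therefore solve the set splitting
problem in polynomial time.
\end{proof}

\end{document}
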